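\documentclass[aps,prd,onecolumn,eqsecnum]{revtex4}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Unavoidable Neutral Meson Mixing in Extended Technicolor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the $K^0$, $D^0$, $B_d$ and $B_s$ mixing amplitudes can be
suppressed together in sequentially broken extended technicolor (ETC), given
the observed CKM matrix. The obstacle is an interaction among left-handed
quarks that is present for any choice of right-handed representations. For two
generations we derive a sharp inequality, valid for an arbitrary four-doublet
interaction, that allows for cancellations among gauge bosons. For three
generations we derive a bound that holds for all quark mixing angles and to all
orders in the ETC interactions preserving the generational $U(1)^3$ symmetry.
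With lowest-order matching and limits imposed on each operator separately, the
second-generation ETC scale must exceed 240 TeV for every right-handed
assignment, and 290 TeV if the up-type quarks couple vectorially. The value
previously adopted was 100 TeV. Conversely, conjugate representations for the
down-type quarks, which suppress their masses but were thought to be excluded
by $K^0-\bar K^0$ mixing, can meet all the mixing limits. We give mass
matrices, with exact CKM mixing, that do so at 320 TeV in the same
approximation. This locates the threshold to about 10\%.
\end{abstract}

\maketitle

\section{Introduction}

In technicolor (TC) theories the electroweak symmetry is broken by a condensate
of strongly interacting fermions. Quarks feel this condensate through the
exchange of massive extended technicolor (ETC) gauge bosons~\cite{etc}. If the
ETC group breaks in three stages, one for each generation, the hierarchy of
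quark masses reflects a hierarchy of scales
$\Lambda_1\gg\Lambda_2\gg\Lambda_3$. ETC exchange also mixes neutral mesons
with their antiparticles. The lowest value of $\Lambda_2$ that this mixing
permits decides whether the charm quark can be given its mass.

Appelquist, Christensen, Piai and Shrock (ACPS)~\cite{acps} studied this
question in a class of ultraviolet-complete models~\cite{models}, and
identified an approximate generational $U(1)^3$ symmetry that controls the
amplitudes. They found adequate suppression if the left-handed ($L$) and
right-handed ($R$) quarks of a given charge are in the same representation, but
not if they are in conjugate representations. The first choice cannot be made
for both charges without losing CKM mixing and intra-family splittings. They
therefore treated the $K$ and $D$ constraints as alternatives, and asked for an
assignment that suppresses both the down-type masses and the mixing amplitudes.
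Later work introduced a second ETC group~\cite{two} or examined other
representations~\cite{rs}. Chivukula and Simmons~\cite{cs} obtained limits of
order $10^3$ TeV for flavor coefficients of order unity, an assumption that
does not cover small or aligned mixing angles.

The closest general result is due to Blum, Grossman, Nir and
Perez~\cite{bgnp}. They observed that an interaction of quark doublets cannot
be aligned with both the up- and down-type masses, and we build on this idea.
Their bound applies to the square of a single current and assumes that the
third generation causes no cancellation. Neither condition can be taken for
granted in ETC. Many strongly coupled bosons are exchanged, and the
third-generation interaction is several hundred times stronger than that of the
second. Studies of horizontal symmetries show that exchanges can cancel, both
for degenerate bosons~\cite{degenerate} and for special masses or
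mixings~\cite{koide}, and that mass splittings strongly affect $D$
mixing~\cite{nondeg}.

Here we derive bounds that allow for these cancellations, and show that they
are nearly attained by an assignment of the kind sought by ACPS.
Section~\ref{eft} gives an effective field theory argument for two generations.
Section~\ref{etcmodels} describes the models and reduces their symmetric $LL$
amplitudes to three real parameters. Section~\ref{mixing} contains the
three-generation bound and the construction that approaches it.
Section~\ref{other} gives two consequences, and Section~\ref{concl} our
conclusions.

\section{Weak isospin and four-fermion operators}
\label{eft}

Below the ETC scales, the four-fermion operators respect the standard model
gauge group. Those made of four quark doublets reduce, by Fierz
transformations, to products of two color-singlet currents that are both
isoscalar or both isovector~\cite{warsaw}. Each such product has the same
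coefficient for four up-type as for four down-type fields. Omitting terms that
contain both types,
\beq
{\cal H}_{LL}=\sum_{f=u,d}\ \sum_{i,j,k,l} h_{ik,jl}\,
[\bar f_{i,L}\gamma_\lambda f^k_L][\bar f_{j,L}\gamma^\lambda f^l_L] \ .
\label{hll}
\eeq
We represent each left-handed mass eigenstate $p$ by a unit vector with
components $p_i$, defined by $f^i_L=\sum_p p_i\,p_L$. The CKM matrix is
$V_{pq}=p^\dagger q$, so that for each $i$
\beq
(u_i^*,c_i^*,t_i^*)^T=V\,(d_i^*,s_i^*,b_i^*)^T \ .
\label{ckm}
\eeq
The coefficient of $[\bar p_L\gamma_\lambda q_L]^2$ is
\beq
C(p,q)=\sum h_{ik,jl}\,p_i^*q_k\,p_j^*q_l \ .
\label{cpq}
\eeq
Thus $C_K=C(d,s)$, $C_D=C(u,c)$, $C_{B_d}=C(d,b)$ and $C_{B_s}=C(s,b)$ all come
from one tensor, whatever the representations of the $R$ quarks. We write
$\ell_M$ for an upper limit on $|C_M|$.

In the rest of this section we keep two generations, with Cabibbo angle
$\theta<\pi/4$, and leave $h$ arbitrary. Expand each current in the unit matrix
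and the Pauli matrices $\sigma_\alpha$ of generation space. The unit matrix
drops out because $p^\dagger q=0$, leaving
\beq
C(p,q)=\frac14\sum_{\alpha,\beta}G_{\alpha\beta}\,w_\alpha w_\beta \ ,
\qquad w_\alpha=p^\dagger\sigma_\alpha q \ .
\eeq
Hermiticity makes $G$ real and symmetric. Let $r_p=p^\dagger\sigma p$, a real
unit vector. Completeness of the Pauli matrices and the identity
$(n\cdot\sigma)^2=1$ give, for any real unit vector $n$,
\beq
w\cdot w=0 \ ,\qquad |n\cdot w|^2=1-(n\cdot r_p)^2 \ .
\label{wid}
\eeq
Let $G_1\ge G_2\ge G_3$ be the eigenvalues of $G$, with axes $n_1,n_2,n_3$, and
define
\beq
\Delta=G_1-G_3 \ ,\qquad \delta=(G_2-G_3)/4 \ .
\eeq
Since only $|C|$ matters, we may replace $G$ by $-G$ if that makes $\delta$
smaller. The first relation in (\ref{wid}) lets us subtract $G_3$ times the
unit matrix from $G$. The second then gives
\beq
C=\frac{\Delta}{4}(n_1\cdot w)^2+\delta\,(n_2\cdot w)^2 \ ,\qquad
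|C|\ge\frac{\Delta}{4}\sin^2\chi_p-\delta \ ,
\label{lower}
\eeq
where $\chi_p\in[0,\pi/2]$ is the angle between the lines along $n_1$ and
$r_p$.

We have $r_d\cdot r_u=2|V_{ud}|^2-1=\cos2\theta$, so
$\chi_d+\chi_u\ge2\theta$. Choose nonnegative $\alpha\le\chi_d$ and
$\beta\le\chi_u$ with $\alpha+\beta=2\theta$, and use the identity
\beq
\sin^2\alpha+\sin^2\beta+2\sin\alpha\sin\beta\cos(\alpha+\beta)
=\sin^2(\alpha+\beta) \ .
\label{trig}
\eeq
The function $|k+k'e^{2i\theta}|$ increases with $k,k'\ge0$. Hence, for any
line making angles $\chi_d,\chi_u$ with two lines at relative angle $2\theta$,
\beq
\sin\chi_d\le2k,\quad \sin\chi_u\le2k'\qquad\Longrightarrow\qquad
|k+k'e^{2i\theta}|\ge\sin\theta\cos\theta \ .
\label{geom}
\eeq
Combining (\ref{lower}) and (\ref{geom}), we find that $|C_K|\le\ell_K$ and
$|C_D|\le\ell_D$ require
\beq
\Delta\,\sin^2\theta\cos^2\theta\ \le\ F(\ell_K+\delta,\ \ell_D+\delta) \ ,
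\qquad F(x,y)\equiv x+y+2\sqrt{xy}\,\cos2\theta \ .
\label{twogen}
\eeq

This condition is automatically met if $4\delta\ge\Delta\sin^2\theta$. For
$4\delta\le\Delta\sin^2\theta$ it is sufficient as well as necessary, in the
sense that some choice of quark rotations then meets both limits. To see this,
put $r_d$ and $r_u$ in the plane orthogonal to $n_2$, on opposite sides of
$n_1$. With a suitable phase for $q$, $w=n_2\pm i\,r_p\times n_2$, and
\beq
C=\delta-\frac{\Delta}{4}\sin^2\chi_p \ .
\eeq
This vanishes at an angle $\chi_0\le\theta$. It obeys $|C|\le\ell_M$ from
$\chi_0$ up to the angle $\chi_M$ given by
$\sin^2\chi_M=\min[1,4(\ell_M+\delta)/\Delta]$. By (\ref{trig}), the inequality
(\ref{twogen}) implies $\chi_K+\chi_D\ge2\theta$. Since $2\chi_0\le2\theta$, we
can choose $\chi_d$ and $\chi_u$ in the two allowed intervals with sum
$2\theta$, as required.

For $\delta=0$, (\ref{twogen}) reduces to Eq.~(16) of Ref.~\cite{bgnp}. For a
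general interaction that bound fails. Indeed, if
\beq
G_2-G_3=(G_1-G_3)\sin^2\theta \ ,
\label{optic}
\eeq
both amplitudes can vanish exactly, however strong and nondegenerate the
interaction. The vectors $r_d$ and $r_u$ then play the role of the two optic
axes of a biaxial crystal.

A $U(1)$ symmetry that distinguishes the two generations makes $G$ axially
symmetric and forces $\delta=0$. The symmetry that protects ETC models from
large mixing amplitudes therefore also forbids this cancellation.

\section{ETC Models}
\label{etcmodels}

We use the models of Ref.~\cite{acps}. The group SU(5)$_{ETC}$ commutes with
the standard model group and breaks to SU(4), SU(3) and SU(2)$_{TC}$ at the
scales $\Lambda_1$, $\Lambda_2$ and $\Lambda_3$. The quark doublets lie in a
$5$, whose component $i=1,2,3$ becomes an ETC singlet at $\Lambda_i$. The $R$
quarks may be in any representations unless we state otherwise. ACPS took
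\beq
(\Lambda_1,\Lambda_2,\Lambda_3)=(10^3,\ 10^2,\ 4)\ {\rm TeV} \ .
\label{bench}
\eeq

\subsection{ETC Gauge Bosons}

The bosons that become massive at stage $j$ have
$g_{ETC}^2/M_j^2=16/\Lambda_j^2$, which defines $\Lambda_j$. They include a
diagonal boson $V_{dj}$. In particular, $V_{d2}$ couples to
${\rm diag}(0,-3,1,1,1)/(2\sqrt6)$.

Without mixing among the bosons there is a global $U(1)^3$ symmetry. A
component $f^i$ of a $5$ carries the unit charge vector $e_i$, and a component
$f_i$ of a $\bar5$ carries $-e_i$. Mixing among the TC-doublet bosons enters
through the quark mass matrices, which we leave arbitrary. Mixing among the
TC-singlet bosons produces four-fermion operators that violate $U(1)^3$. ACPS
neglected these operators, and we do the same until Section~\ref{viol}.

\subsection{Quark Masses}

If the $R$ quarks are in the $5$, the diagonal mass terms are neutral under
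$U(1)^3$ and unsuppressed. Following ACPS, we then take the mass matrix to be
hermitian up to a phase, so that the $L$ and $R$ rotations coincide. If the $R$
quarks are in the $\bar5$, every term $\bar f_{j,L}f_{k,R}$ has charge
$-e_j-e_k\ne0$ and is suppressed by ETC mixing. Placing $u_R$ in the $5$ and
$d_R$ in the $\bar5$ thus accounts for $m_b\ll m_t$.

In the standard parametrization of $V$, with $\theta=\theta_{12}$, the upper
left $2\times2$ block factorizes exactly as $(1+E){\cal R}$, where
\beq
{\cal R}=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta
\end{pmatrix},\qquad
1+E=\begin{pmatrix}\cos\theta_{13}&0\\
-\sin\theta_{13}\sin\theta_{23}\,e^{i\delta_{CP}}&\cos\theta_{23}
\end{pmatrix}.
\label{block}
\eeq
We use $\sin\theta=0.225$, $\sin\theta_{23}=0.042$ and
$\sin\theta_{13}=0.0037$. The operator norm of $E$ then obeys
$\|E\|\le1-\cos\theta_{23}+\sin\theta_{13}\sin\theta_{23}<1.04\times10^{-3}$.
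None of our bounds depends on $\delta_{CP}$.

\subsection{Dimension-6 Four-Fermion Operators}

The $U(1)^3$ symmetry allows only the components $h_{ii,jj}$ and $h_{ij,ji}$ in
(\ref{hll}). Both multiply hermitian operators and are therefore real. In
(\ref{cpq}) both appear with the factor $z_iz_j$, where
\beq
z_i=p_i^*q_i \ ,\qquad z_1+z_2+z_3=0 \ .
\eeq
Eliminating $z_2$ leaves a real quadratic form in $z_1$ and $z_3$. Call the
coefficient of $z_1^2$ in this form $a_2$. Our aim is an upper bound on
$|a_2|$, so we may assume $a_2\ne0$ and complete the square:
\beq
C(p,q)=a_3\,z_3^2+a_2\,(z_1+\rho z_3)^2 \ .
\label{squares}
\eeq
The same three real numbers $a_2,a_3,\rho$ describe all four meson systems.
This holds to all orders in the ETC coupling and for all mixing angles.

At lowest order, a boson of stage $j$ with generator $T$ contributes
$(g_{ETC}^2/2M_j^2)(p^\dagger Tq)^2$. For an SU($n$) subgroup acting on the
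subspace with projector $P$,
\beq
\sum_T(p^\dagger Tq)^2=\frac{n-1}{2n}\,(p^\dagger Pq)^2 \ .
\eeq
For $n=5,4,3,2$ this equals $0$, $3z_1^2/8$, $z_3^2/3$ and $0$. The bosons of
each stage contribute the difference of successive values, so
\beq
a_2=3\Big(\frac1{\Lambda_2^2}-\frac1{\Lambda_1^2}\Big) \ ,\qquad
a_3=\frac83\Big(\frac1{\Lambda_3^2}-\frac1{\Lambda_2^2}\Big) \ ,\qquad
\rho=0 \ .
\label{tree}
\eeq
(The corresponding estimates in Ref.~\cite{acps} are twice as large, and would
strengthen our bounds on $\Lambda_2$.) Higher orders can change (\ref{tree}) by
factors of order unity. We therefore state bounds on $a_2$ first and use
(\ref{tree}) only to translate them.

\section{Neutral Pseudoscalar Meson Mixing}
\label{mixing}

From here on, coefficients are in units of TeV$^{-2}$. We use the 95\% limits
of the UTfit analysis~\cite{utfit}, with the updated values listed in Table~2
of Ref.~\cite{gmv}:
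\begin{align}
|{\rm Re}\,C_K|&<8.04\times10^{-7}, & |{\rm Im}\,C_K|&<2.95\times10^{-9},
\nonumber\\
|{\rm Re}\,C_D|&<3.57\times10^{-7}, & |{\rm Im}\,C_D|&<2.23\times10^{-8},
\nonumber\\
|{\rm Re}\,C^5_D|&<2.65\times10^{-7}, & |{\rm Im}\,C^5_D|&<1.11\times10^{-8},
\nonumber\\
|C_{B_d}|&<9.11\times10^{-7}, & |C_{B_s}|&<2.01\times10^{-5}.
\label{data}
\end{align}
Here $C_D^5$ multiplies
$[\bar u_R^\alpha c_L^\beta][\bar u_L^\beta c_R^\alpha]$, with color indices
$\alpha,\beta$. We take $\ell_K=8.1\times10^{-7}$ and
$\ell_D=3.6\times10^{-7}$. Each limit refers to one operator at a time. Like
ACPS, we discount accidental cancellations between operators with different
hadronic matrix elements, and we neglect running between the ETC scales.

For numerical statements we assume the hierarchical range
\beq
0.05\le|a_3|\le0.17 \ ,\qquad |\rho|\le2 \ ,\qquad
(1+|\rho|)^2|a_2|\le|a_3|/20 \ .
\label{range}
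\eeq
At lowest order this covers $4\le\Lambda_3\le7$ TeV with
$\Lambda_2\ge5\Lambda_3$, and includes (\ref{bench}). No mixing angle is
assumed to be small.

\subsection{$B_d-\bar B_d$ and $B_s-\bar B_s$ Mixing}

Because $|a_3|\gg|a_2|$, modest third-generation components in the light quarks
could cancel the second term of (\ref{squares}). We first show that the data
limit these components.

Write $z_1+\rho z_3=p^\dagger Yq$, with $Y={\rm diag}(1,0,\rho)$. For a
down-type quark $q$, let $\omega_q^2=1-|q_3|^2$. Summing over the other two
down-type quarks gives
\beq
\sum_{p\ne q}|p_3|^2=\omega_q^2 \ ,\qquad
\sum_{p\ne q}|p^\dagger Yq|^2\le\|(Y-\rho)q\|^2\le(1+|\rho|)^2\omega_q^2 \ .
\label{sums}
\eeq
Equation (\ref{squares}) implies
\beq
|a_3|\,|p_3q_3|^2\le|C(p,q)|+|a_2|\,|p^\dagger Yq|^2 \ .
\label{single}
\eeq
Summing this over $p\ne q$ and using (\ref{data}), we obtain
\beq
\omega_q^2\,\Big[\,|a_3|\,|q_3|^2-(1+|\rho|)^2|a_2|\,\Big]
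\le\sum_{p\ne q}|C(p,q)|\le2.11\times10^{-5} \ .
\label{pin}
\eeq

Take $q$ to be the down-type quark with the largest third component, so that
$|q_3|^2\ge1/3$. Then (\ref{range}) and (\ref{pin}) give $\omega_q<0.039$. If
$q$ were $d$ or $s$, Eq.~(\ref{ckm}) would give $|u_3c_3|>0.17$. Since
$|z_i|\le1/2$, we would have $|C_D|>(0.17^2-1/80)|a_3|>8\times10^{-4}$, which
is excluded. Hence $q=b$.

Now insert $|b_3|^2>0.9984$ into (\ref{pin}), and then use (\ref{sums}) and
(\ref{single}) with $p=d$. The results are
\beq
\omega_b\le\omega\equiv\sqrt{2.23\times10^{-5}/|a_3|} \ ,\qquad
|d_3|\le\omega'\equiv\sqrt{2.03\times10^{-6}/|a_3|} \ .
\eeq
Together with (\ref{ckm}), they imply
\beq
|d_3s_3|\le\xi_K\equiv\omega\omega' \ ,\qquad
|u_3c_3|\le\xi_D\equiv(|V_{ub}|+\omega'+|V_{us}|\omega)(|V_{cb}|+\omega) \ .
\eeq
Throughout the range (\ref{range}),
\beq
\omega<0.0212,\quad \xi_K<1.4\times10^{-4},\quad \xi_D<9.4\times10^{-4},\quad
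|a_3|\xi_K^2<10^{-9},\quad |a_3|\xi_D^2<4.7\times10^{-8}.
\label{small}
\eeq
The first four quantities decrease with $|a_3|$. For the last,
$\sqrt{|a_3|}\,\xi_D$ is convex in $\sqrt{|a_3|}$, so it suffices to check the
two endpoints.

\subsection{$K^0-\bar K^0$ and $D^0-\bar D^0$ Mixing}

\subsubsection{Arbitrary Right-Handed Representations}

Let $\hat\ell_M=\ell_M+|a_3|\xi_M^2$ for $M=K,D$. Even with the most favorable
cancellation between the two terms of (\ref{squares}), we must have
\beq
|d_1s_1|\le\sqrt{\hat\ell_K/|a_2|}+|\rho|\xi_K \ ,\qquad
|u_1c_1|\le\sqrt{\hat\ell_D/|a_2|}+|\rho|\xi_D \ .
\label{k}
\eeq

The CKM matrix prevents both products from being small. Define the two-vectors
$m=(d_1^*,s_1^*)^T$ and $m'={\cal R}m$. Since $|b_1|\le\omega$, they obey
$1-\omega^2\le\|m\|^2=\|m'\|^2\le1$. Equations (\ref{ckm}) and (\ref{block})
give
\beq
(u_1^*,c_1^*)^T=m'+Em'+(V_{ub},V_{cb})^T\,b_1^* \ .
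\eeq
The last two terms together have norm at most
$\nu\equiv\|E\|+\omega\sqrt{1-|V_{tb}|^2}$. For two-vectors $v,v'$ of norm at
most one, the Cauchy--Schwarz inequality gives
\beq
|v_1v_2-v_1'v_2'|=\tfrac12\big|(v_1-v_1')(v_2+v_2')+(v_2-v_2')(v_1+v_1')\big|
\le\|v-v'\| \ .
\eeq
It follows that $|m_1'm_2'|\le|u_1c_1|+\nu$.

The unit vector $m^\dagger\sigma m/\|m\|^2$ makes angles with sines
$2|m_1m_2|/\|m\|^2$ and $2|m_1'm_2'|/\|m\|^2$ with the two axes defined by the
original and rotated bases. These axes are at relative angle $2\theta$.
Therefore (\ref{geom}) gives
\beq
(1-\omega^2)\sin\theta\cos\theta\le
\Big|\,|d_1s_1|+(|u_1c_1|+\nu)\,e^{2i\theta}\Big| \ .
\eeq
Inserting (\ref{k}) and using the triangle inequality, we obtain our main
bound,
\beq
\sqrt{|a_2|}\ (\sin\theta\cos\theta-\zeta)\ \le\
\sqrt{F(\hat\ell_K,\hat\ell_D)} \ ,\qquad
\zeta=\omega^2\sin\theta\cos\theta+\nu+|\rho|(\xi_K+\xi_D) \ .
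\label{main}
\eeq
No term has been dropped in deriving it from (\ref{squares}).

From (\ref{small}), $\zeta<0.0042$, while $\sin\theta\cos\theta=0.2192$ and
$F<2.26\times10^{-6}$. Hence
\beq
|a_2|<4.9\times10^{-5}\ {\rm TeV}^{-2} \ ,\qquad \Lambda_2>240\ {\rm TeV} \ ,
\label{bound1}
\eeq
where the second form uses (\ref{tree}) with $\Lambda_1\ge10^3$ TeV. The scales
(\ref{bench}) give $a_2=3.0\times10^{-4}$, six times the limit. Thus the $K$
and $D$ constraints must be imposed together whatever the $R$ representations,
and it is not enough for the mixing operators to violate $U(1)^3$.

\subsubsection{Vectorial Up-Type Quarks}

If $u_R$ is in the $5$, lowest-order exchange gives the operator
$C_D[\bar u\gamma_\lambda c]^2$. Its $LR$ part has coefficient $2C_D$, and a
Fierz transformation yields $C_D^5=-4C_D$. The limits (\ref{data}) then allow
us to take $\ell_D=6.7\times10^{-8}$. Now $F<1.48\times10^{-6}$, and
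(\ref{main}) gives
\beq
|a_2|<3.21\times10^{-5}\ {\rm TeV}^{-2} \ ,\qquad \Lambda_2>290\ {\rm TeV} \ ,
\label{bound2}
\eeq
for any representation of $d_R$.

\subsubsection{Violation of the Generational Symmetry}
\label{viol}

If operators that violate $U(1)^3$ contribute at most $\delta_M$ to $|C_M|$,
the derivation above holds with $\ell_M$ replaced by $\ell_M+\delta_M$. With
the $B$ limits unchanged and $\delta_K=\delta_D$, the scales (\ref{bench})
would need $\delta_K\ge3\times10^{-6}$.

Section~\ref{eft} shows which violations matter. Mixing of $V^1_2$ with
$V_{d2}$ only tilts the axis $n_1$ at first order, and the bound already allows
any orientation. A nonzero $\delta$ needs a splitting of the two smaller
eigenvalues of $G$. SU(4) forbids this splitting, so it arises only at
$\Lambda_2$. Power counting then suggests
$\delta\sim4\Lambda_2^2/\Lambda_1^4=4\times10^{-8}$, far below what is needed.

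For two generations and single exchange, we can dispense with this estimate.
Let the TC-singlet bosons have any positive mass matrix ${\cal M}^2$ subject to
two conditions. Its diagonal element for $V_{d2}$ is $M_2^2$, and
$X\cdot{\cal M}^2X\ge M_1^2|X_H|^2$ for every gauge field $X$, where $X_H$ is
the part in SU(5)/SU(4). For the unit-normalized generator
$T_n=n\cdot\sigma/2$,
\beq
n\cdot Gn=\frac{g_{ETC}^2}{2}\,\max_X\,
\big[\,2X\cdot T_n-X\cdot{\cal M}^2X\,\big] \ .
\eeq
If $n$ is in the plane of $\sigma_1$ and $\sigma_2$, then $T_n$ lies in
SU(5)/SU(4), and $n\cdot Gn\le8/\Lambda_1^2$. The min-max principle gives
$G_2\le8/\Lambda_1^2$. The generator $\sigma_3/2$ has squared overlap $3/8$
with that of $V_{d2}$, so restricting $X$ to $V_{d2}$ gives
$G_1\ge3/\Lambda_2^2$. Since $G_3\ge0$, Eq.~(\ref{lower}) implies
$4|C|\ge G_1\sin^2\chi_p-G_2$. Then (\ref{geom}) yields
\beq
\frac{3\sin^2\theta\cos^2\theta}{\Lambda_2^2}\le
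F\Big(\ell_K+\frac2{\Lambda_1^2},\ \ell_D+\frac2{\Lambda_1^2}\Big) \ .
\label{anymix}
\eeq
For $\Lambda_1=10^3$ TeV and the $LL$ limits alone, this gives $\Lambda_2>120$
TeV even with unrestricted mixing. Exact cancellation in both systems would
require $\Lambda_1\le\sqrt{8/3}\,\Lambda_2/\sin\theta\simeq7.3\,\Lambda_2$.

\subsection{Conjugate Representations}

We now show that (\ref{bound2}) is nearly attained with $u_R$ in the $5$ and
$d_R$ in the $\bar5$. Let each right-handed down-type mass eigenstate $p_R$ be
a single ETC component $f_{\pi(p),R}$. The bilinear
$\bar p_R\gamma_\lambda q_R$ then has charge $e_{\pi(p)}-e_{\pi(q)}\ne0$, so
all $RR$ mixing operators are forbidden. The bilinear
$\bar f_{i,L}\gamma_\lambda f^k_L$ has charge $e_k-e_i$. An $LR$ product is
therefore neutral only for $i=\pi(p)$ and $k=\pi(q)$. To all orders in the
symmetric interactions, and for both color contractions,
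\beq
C_{LR}(p,q)\ \propto\ p^*_{\pi(p)}\,q_{\pi(q)} \ .
\label{clr}
\eeq

For $\pi(d,s,b)=(1,2,3)$ and small $L$ rotations, this is the unsuppressed
amplitude found by ACPS. That ordering is an additional assumption, however.
For conjugate representations the symmetry does not favor diagonal mass terms,
since it forbids all mass terms. Any other permutation fixes at most one label,
and so removes the unsuppressed term from the $K$, $B_d$ and $B_s$ amplitudes
at once.

Consider the mass matrix
\beq
M^{(d)}=\begin{pmatrix}
m_d\cos\phi&0&m_s\sin\phi\\
-m_d\sin\phi&0&m_s\cos\phi\\
0&m_b&0\end{pmatrix},
\label{md}
\eeq
whose rows label $L$ fields and whose columns label $R$ fields. It has
$\pi(d,s,b)=(1,3,2)$ and
\beq
d=(\cos\phi,-\sin\phi,0)^T,\qquad s=(\sin\phi,\cos\phi,0)^T,\qquad
b=(0,0,1)^T .
\eeq
Define $u,c,t$ by (\ref{ckm}) and take the hermitian matrix
$M^{(u)}=\sum_{p=u,c,t}m_p\,pp^\dagger$. The six masses and the CKM matrix are
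then reproduced exactly, and every entry of $M^{(d)}$ violates $U(1)^3$.

Since $s_3=b_2=0$, all three coefficients (\ref{clr}) vanish. For $B_d$ and
$B_s$ every $z_i$ is zero, so the $LL$ coefficients vanish too. To all orders
in the symmetric interactions, the only mixing operator left in the down sector
has
\beq
C_K=a_2\sin^2\phi\cos^2\phi \ .
\label{ck}
\eeq
This is real in a convention with real $V_{ud}$ and $V_{us}$, so it does not
contribute to $\epsilon_K$. For the $D$ system, with $\psi=\theta-\phi$,
Eqs.~(\ref{ckm}) and (\ref{block}) give
\beq
z_3=V_{ub}V_{cb}^* \ ,\qquad
z_1=-\cos\theta_{13}\cos\theta_{23}\sin\psi\cos\psi-z_3\cos^2\psi \ .
\label{zd}
\eeq

Now choose
\beq
(\Lambda_1,\Lambda_2,\Lambda_3)=(10^3,\ 320,\ 6)\ {\rm TeV} \ ,\qquad
\phi=0.178 \ .
\eeq
At lowest order, $a_2=2.63\times10^{-5}$ and $a_3=0.074$, while
$|z_3|=1.55\times10^{-4}$ and $|z_1|<0.0490$. Using
$|{\rm Im}\,z_1^2|\le2|z_1z_3|$, we find
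\beq
C_K=7.99\times10^{-7},\qquad |C_D|<6.5\times10^{-8},\qquad
|{\rm Im}\,C_D|<2.2\times10^{-9}.
\eeq
The $RR$ coefficient for $D$ mixing equals $C_D$ and is subject to the same
limits. The $LR$ coefficient obeys $|C_D^5|<2.6\times10^{-7}$ and
$|{\rm Im}\,C_D^5|<8.8\times10^{-9}$. Every limit in (\ref{data}) is satisfied,
at a scale about 10\% above the bound (\ref{bound2}).

The same family shows that (\ref{bound1}) is close to the best bound obtainable
from $LL$ operators. For $\Lambda_2=255$ TeV and $\phi=0.138$, Eqs.~(\ref{ck})
and (\ref{zd}) give $C_K=8.01\times10^{-7}$, $|C_D|<3.5\times10^{-7}$ and
$|{\rm Im}\,C_D|<3\times10^{-9}$.

\section{Other Consequences}
\label{other}

The mass estimate of Ref.~\cite{acps}, applied to the second generation, is
$m_c\simeq\kappa\eta\Lambda_{TC}^3/\Lambda_2^2$. Here $\kappa\sim10$,
$\Lambda_{TC}\simeq300$ GeV, and $\eta$ is the enhancement from walking. With
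(\ref{bound1}), this gives at most about $5\eta$ MeV. The charm mass thus calls
for $\eta$ of order $10^2$ or more, compared with the value $\eta\sim10$
considered plausible there. The need for a large enhancement, found in
Ref.~\cite{cs} for generic flavor couplings, persists under the most favorable
alignment.

The bound also applies when the $R$ quarks transform under a second ETC group.
In the explicit model of Ref.~\cite{two}, the doublets are in the fundamental
representation of one sequentially broken SU(5), with $\Lambda_2\simeq50$ TeV.
Equation (\ref{tree}) gives $a_2\simeq1.2\times10^{-3}$, about 25 times the
limit (\ref{bound1}) for $\Lambda_3$ in our range. That model would need a
higher $\Lambda_2$ to accommodate the observed Cabibbo angle.

\section{Discussion and Conclusions}
\label{concl}

ACPS asked for an assignment that suppresses both the down-type masses and
neutral meson mixing. Within their effective description, the answer has two
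parts. At the scales (\ref{bench}), no choice of right-handed representations
works, because the $LL$ operators alone violate (\ref{main}). At a higher
$\Lambda_2$, the conjugate assignment works with the mass matrix (\ref{md}).
For vectorial up-type quarks, $\Lambda_1=10^3$ TeV and the range (\ref{range}),
the lowest allowed $\Lambda_2$ lies between 290 and 320 TeV. This is the
minimum over all representations of $d_R$ and all quark rotations.

The inequalities (\ref{twogen}) and (\ref{main}), and the zeros that follow
from (\ref{clr}), do not rely on perturbation theory in the ETC coupling. The
values of $\Lambda_2$ do, and they share the order-unity uncertainty of
(\ref{tree}). They also assume no tuned cancellation between operators of
different chirality.

We have treated (\ref{md}) as an input and have not derived it from a pattern
of condensates. Its $LR$ zeros are lifted at first order by TC-singlet boson
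mixing and by departures of the right-handed rotation from a permutation. A
complete model would have to keep both very small, especially their
CP-violating parts. The construction establishes that meson mixing does not
exclude the conjugate assignment and that our bound cannot be raised much
without further assumptions.

To reach substantially lower scales, a model must change the interactions of
the left-handed doublets. It could suppress $a_2$ with a nonabelian flavor
symmetry, as in GIM-protected constructions~\cite{cg}. Alternatively, it could
break the generational symmetry strongly enough to approach (\ref{optic}). By
(\ref{anymix}), the second option requires the first two ETC scales to lie
fairly close together.

\end{document}
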